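\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{nc}{Necessary condition}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the characterization of point sets\\ with four-connected triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diwan, Ghosh and Roy characterized the sets of $n$ points in general position in the plane that have a 4-connected triangulation, and showed how to construct one in $O(n^3)$ time. We give a short proof of both results. An exchange argument distributes the points among the edges of the second convex layer. A rotating line then produces a cycle through all interior points. Finally, the points inside separating triangles are deleted and put back with one flip each.
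\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge 3$ points in the plane with no three on a line. Write $H$ for the set of vertices of the convex hull $\conv(P)$, and call its members \emph{hull points}. The points of $P'=P\setminus H$ are the \emph{interior points}. Let $K=\conv(P')$. An interior point is \emph{deep} if it is not a vertex of $K$, and $D$ denotes the set of deep points.

A \emph{triangulation} of $P$ is a maximal plane straight-line graph on $P$. Its bounded faces, which we simply call \emph{faces}, are triangles that tile $\conv(P)$. A graph is \emph{4-connected} if it has five or more vertices and stays connected whenever at most three of them are deleted. We ask which sets $P$ have a 4-connected triangulation.

There are three obstacles to 4-connectivity. A \emph{chord} is an edge between nonconsecutive hull points. A \emph{2-chord} is a path $cxc'$ in which $x$ is an interior point and $c,c'$ are nonconsecutive hull points. A \emph{complex triangle} is a 3-cycle with vertices both inside and outside it. We use the following standard criterion of Laumond \cite{L} and Dey et al.\ \cite{DDGC}.

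\begin{lemma}\label{crit}
A triangulation with at least five vertices is 4-connected if and only if it has no chord, no 2-chord and no complex triangle.
\end{lemma}

Dey et al.\ \cite{DDGC} answered the question for $|H|=3$. Diwan, Ghosh and Roy \cite{DGR} answered it in general. They proved that a 4-connected triangulation exists exactly when $|D|\ge |H|-\mu$, where $\mu$ counts certain disjoint triangles between the hull edges and $K$ (see Section~\ref{secnc}), and they gave an $O(n^3)$ time construction. Their theorem has recently been applied to almost empty monochromatic polygons \cite{BDIMS}. Garc\'ia, Huemer, Tejel and Valtr \cite{GHTV} also proposed conditions for this problem. We know their work only at second hand, and the proof in \cite{DGR} is the only complete one known to us.

That proof first builds a cycle through all interior points. To do so it shifts triangles one at a time, and checks in four cases that a shift preserves an invariant with eight properties. A further case analysis triangulates the inside of the cycle. We keep from \cite{DGR} the aim of a cycle through all interior points, and the device of padding with repeated objects until there are $|P'|$ of them. The construction of the cycle and the removal of complex triangles are different. Besides Lemma~\ref{crit}, we rely only on textbook matching and flow algorithms, and those are needed only for the running time.

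Section~\ref{secins} proves a lemma on inserting points into a 4-connected triangulation. Section~\ref{secnc} shows that the condition of \cite{DGR} is necessary and derives a simpler condition from it. Sections~\ref{secdist} and~\ref{seccyc} use the simpler condition to construct the cycle. Section~\ref{secfin} completes the proof and gives the algorithm, and Section~\ref{secrem} contains some remarks.

\section{Insertion of points}\label{secins}

A single point can be inserted with one flip into a face incident to a hull point. This was observed by Garc\'ia et al.\ \cite[Lemma 4 and Property 2]{biplane} in their work on biplane graphs. We need to insert many points, and the flip for one point may cut others off from the hull. However, those points lie in the convex quadrilateral of the flip. We therefore state the lemma for any convex polygon and apply it recursively.

\begin{lemma}\label{ins}
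Let $T$ be a 4-connected triangulation of $Q\subseteq P$, and let $W$ be a convex polygon that is a union of at least two faces of $T$. Let $X\subseteq P\setminus Q$, and suppose that each point of $X$ lies in a face that is contained in $W$ and incident to a corner of $W$. Then $Q\cup X$ has a 4-connected triangulation that retains all faces of $T$ outside $W$.
\end{lemma}
\begin{pf}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. Let $abc$ be a face containing a point of $X$, where $c$ is a corner of $W$. Among the points of $X$ in this face, let $p$ be one nearest to the line $ab$. Then the triangle $pab$ contains no other point of $X$.

Call a side $uv$ of $abc$ \emph{inner} if it is not on the boundary of $W$. An inner side belongs to a second face $uvz\subseteq W$, and the triangles $uvp$ and $uvz$ together form a quadrilateral. Say that an endpoint of $uv$ \emph{blocks} $uv$ if this quadrilateral has an angle greater than $\pi$ there. A corner of $W$ blocks nothing, since $W$ is convex. No vertex blocks two sides, since the two quadrilaterals have disjoint interiors. Suppose that $j\ge1$ of the points $a,b,c$ are corners of $W$. Then at most $3-j$ sides are blocked. Since $W\ne abc$, at most $j-1$ sides lie on the boundary of $W$, so at least $4-j$ sides are inner. Hence some inner side $uv$ is not blocked, and its quadrilateral $W'=puzv$ is convex.

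Delete $uv$ and join $p$ to $a,b,c,z$. This gives a triangulation $T'$ of $Q\cup\{p\}$. To see that it is 4-connected, let $S$ be a set of at most three vertices. If $p\notin S$, then $T'-S$ is connected because $T-S$ is connected, the path $upv$ replaces the edge $uv$, and $p$ has a neighbour outside $S$. If $p\in S$, then $T'-S$ arises from the 2-connected graph $T-(S\setminus\{p\})$ by deleting at most one edge, so it is again connected.

The polygon $W'$ consists of two faces of $T'$, both incident to its corner $p$. By induction, we can insert the points of $X\setminus\{p\}$ that lie in $W'$ without changing any face outside $W'$. Each remaining point of $X$ now lies in its original face, or in a face $pac$ or $pbc$. All these faces are incident to corners of $W$. A second use of the induction hypothesis, this time with $W$, inserts the remaining points.
\end{pf}

\section{Necessary conditions}\label{secnc}

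We recall the definitions of \cite{DGR}. An \emph{inward triangle} is a triangle $cc'a$ whose \emph{base} $cc'$ is an edge of $\conv(P)$, whose \emph{apex} $a$ is in $P'$, and which contains no other point of $P$. It is \emph{forbidden} if deleting some consecutive hull points other than $c,c'$ puts $a$ on the convex hull. Equivalently, it is forbidden if $a$ is a vertex of $\conv(P'\cup\{c,c'\})$. A set of inward triangles is \emph{compatible} if none of them is forbidden and they have distinct bases, distinct apexes and disjoint interiors.

Let $\mu$ be the largest size of a compatible set whose apexes are all vertices of $K$. This number is written $\max|T_c'|$ in \cite{DGR}. The next statement is Necessary Condition~3 of that paper, and it is proved by the same count.

\begin{nc}\label{nc1}
If $P$ has a 4-connected triangulation, then $|D|\ge |H|-\mu$.
\end{nc}
\begin{pf}
In a 4-connected triangulation, no interior point has three neighbours in $H$. For $|H|\ge4$ this would give a 2-chord. For $|H|=3$, the three edges would cut $\conv(P)$ into three triangles, and one containing a fifth point would be complex.

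As there are no chords, the face on each hull edge $cc'$ is an inward triangle $cc'a$. All neighbours of $a$ lie in $P'\cup\{c,c'\}$, so these $|H|$ faces have distinct apexes. None of them is forbidden, because $a$ is interior to the convex hull of its neighbours. Thus they are compatible. At most $|D|$ of them have a deep apex, so $\mu\ge|H|-|D|$.
\end{pf}

Suppose that $|P'|\ge3$, so that $K$ is a polygon. A hull point \emph{sees} an edge $f$ of $K$ if the line through $f$ separates it from the interior of $K$. Every hull point sees some edge, since it lies outside $K$. Every edge is seen by some hull point, since $K$ lies in the interior of $\conv(P)$. Let $\nu$ be the size of a maximum matching in the bipartite graph that joins each hull point to the edges it sees.

\begin{nc}\label{nc2}
If $P$ has a 4-connected triangulation, then $|P'|\ge3$ and $|D|\ge|H|-\nu$.
\end{nc}

This follows from Necessary Condition~\ref{nc1} and the next lemma. We say that $P$ \emph{satisfies} one of the two conditions if the inequalities in its conclusion hold.

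\begin{lemma}\label{imp}
A set $P$ that satisfies Necessary Condition~\ref{nc1} also satisfies Necessary Condition~\ref{nc2}.
\end{lemma}
\begin{pf}
We have $|P'|\ge|D|+\mu\ge|H|\ge3$. It remains to show that $\mu\le\nu$, and we may assume that $\mu\ge2$.

Let $\tau=cc'a$ be an inward triangle that is not forbidden and whose apex is a vertex of $K$. We claim that $\tau$ meets $K$ only in $a$. Compare the cones spanned at $a$ by $\tau$ and by $K$. The first cone meets $\conv(P)$ exactly in $\tau$, so it contains no point of $P'\setminus\{a\}$. It therefore contains neither bounding ray of the second cone. It is not contained in the second cone either, for then $\tau$ would be forbidden. So the cones meet only in $a$, which proves the claim.

Now take $\mu$ compatible triangles with apexes at vertices of $K$. By the claim, their sides and the edges of $K$ extend to a triangulation of $P$. In each of the $\mu$ triangles, draw the segment from the apex to the midpoint of the base. These disjoint segments cut the annulus between the boundaries of $K$ and $\conv(P)$ into $\mu$ sectors, and each hull point belongs to only one sector. The apexes are distinct, so each sector has an edge $f$ of $K$ on its boundary. The face on the outer side of $f$ is not an inward triangle, so it lies within that sector. Its third vertex is a hull point that sees $f$. Taking one such pair from each sector gives a matching of size $\mu$.
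\end{pf}

In later sections of \cite{DGR}, a triangle with its apex at a vertex of $K$ is treated as forbidden when it enters the interior of $K$. By the claim above, that reading cannot decrease $\mu$, and the sector argument still gives $\mu\le\nu$. Our results therefore hold under either reading.

\section{Construction of a distribution}\label{secdist}

In this section and the next, we assume that $P$ satisfies Necessary Condition~\ref{nc2}. We divide the problem into independent parts, one for each edge of $K$. A \emph{distribution} assigns to each edge $f$ of $K$ a multiset $H_f$ of hull points that see $f$, and a set $D_f$ of deep points, such that:
\begin{enumerate}
\item every hull point occurs in at least one $H_f$;
\item every deep point occurs in exactly one $D_f$;
\item $|H_f|=|D_f|+1$ for every $f$, counting repetitions.
\end{enumerate}
The \emph{multiplicity} $m_c$ of a hull point $c$ is its total number of occurrences. Note that $\sum_c m_c=|P'|$.

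\begin{lemma}\label{exist}
A distribution exists.
\end{lemma}
\begin{pf}
Fix a matching of size $\nu$. Put into each $H_f$ one hull point that sees $f$, choosing the partner of $f$ if $f$ is matched. At most $|H|-\nu\le|D|$ hull points are still unused. So we can choose a hull point $c_p$ for each deep point $p$, with repetitions allowed, in such a way that every unused hull point is chosen. For each $p$, take an edge $f$ seen by $c_p$, and add $c_p$ to $H_f$ and $p$ to $D_f$.
\end{pf}

For an edge $f$ of $K$, let $\ell_f(x)$ be twice the signed area of the triangle spanned by $f$ and $x$, with the sign chosen to be negative inside $K$. Thus $\ell_f$ is affine, $K$ is the set where all $\ell_f\le0$, and a hull point $c$ sees $f$ exactly when $\ell_f(c)>0$. Define the \emph{value} of a distribution as
\[
\prod_f\ \frac{\prod_{c\in H_f}\ell_f(c)}{\prod_{p\in D_f}|\ell_f(p)|}\,.
\]
A distribution is \emph{optimal} if no distribution with the same multiplicities has a greater value. There are finitely many distributions, so an optimal one exists.

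The next lemma is modelled on the partition of a convex polygon into convex pieces, one on each edge, that contain prescribed numbers of points. Such partitions are due to Garc\'ia and Tejel \cite{GT}, and Aurenhammer \cite{A} obtained them from weighted distances to the edges. The link between optimal assignments and convex partitions appears in \cite{AHA}. Here points outside the polygon take part as well, with the opposite sign.

\begin{lemma}\label{sep}
In an optimal distribution, the polygons $G_f=\conv(f\cup H_f\cup D_f)$ have pairwise disjoint interiors. Moreover, every segment from a point of $H_f$ to a point of $D_f$ crosses $f$.
\end{lemma}
\begin{pf}
Let $f$ and $g$ be distinct edges of $K$. We claim that for some $t>0$,
\begin{equation}\label{eq}
\ell_g\le t\,\ell_f\ \text{ on } G_f
\qquad\text{and}\qquad
\ell_g\ge t\,\ell_f\ \text{ on } G_g .
\end{equation}
It suffices to check this on the sets that span $G_f$ and $G_g$. On $f$, on $g$, and at hull points that see only one of $f,g$, the required inequality holds for every $t>0$. At each other point $x$ to be checked, $\ell_f(x)$ and $\ell_g(x)$ have the same sign, and we put $\rho(x)=\ell_g(x)/\ell_f(x)>0$. For these points, (\ref{eq}) asks that
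\[
\rho(y)\le t\ \text{ for } y\in H_f\cup D_g,
\qquad
t\le\rho(z)\ \text{ for } z\in H_g\cup D_f .
\]
If no such $t$ exists, then $\rho(y)>\rho(z)$ for some such $y$ and $z$. Move one copy of each of these two points from its present edge to the other of $f,g$. Moving $y$ lowers $|H_f|-|D_f|$ by one, raises $|H_g|-|D_g|$ by one, and multiplies the value by $\rho(y)$. Moving $z$ restores both differences and divides the value by $\rho(z)$. We obtain a distribution with the same multiplicities and a greater value. This contradiction proves (\ref{eq}).

The line $\ell_g=t\,\ell_f$ separates the interiors of $G_f$ and $G_g$, which is the first assertion. A segment from $H_f$ to $D_f$ contains a point $q\in G_f$ with $\ell_f(q)=0$. By (\ref{eq}), $\ell_g(q)\le0$ for all $g\ne f$. Hence $q\in K$, and so $q\in f$.
\end{pf}

\section{Construction of the inner cycle}\label{seccyc}

We now replace each edge $f$ of $K$ by a path through $D_f$, so that each member of $H_f$ receives its own edge of the path. The tool is the usual discrete continuity argument for a rotating line.

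\begin{lemma}\label{path}
Let $a,b$ be distinct points of $P'$, let $X\subseteq P'\setminus\{a,b\}$, and let $A$ be a multiset of $|X|+1$ hull points. Suppose that every segment from $A$ to $X$ crosses the segment $ab$. Then there are a path from $a$ to $b$ whose set of inner vertices is $X$, and a bijection between its edges and the members of $A$, such that the triangles spanned by the edges and their partners have pairwise disjoint interiors.
\end{lemma}
\begin{pf}
We use induction on $|X|$. If $X=\emptyset$, take the edge $ab$. Otherwise, let $x\in X$ be nearest to the line $ab$. The triangle $abx$ then contains no other point of $X$.

Rotate a line about $x$ so that its intersection with the open segment $ab$ travels from $a$ to $b$. Let $\delta$ be the number of members of $A$ on the side of $a$, minus the number of points of $X\setminus\{x\}$ on that side. For each $c\in A$ the segment $cx$ crosses $ab$, so $c$ starts on the side of $b$ and ends on the side of $a$. Thus $\delta\le0$ at the start, and $\delta\ge|A|-(|X|-1)=2$ at the end. The line passes one point at a time. When it passes a repeated point, transfer the copies one by one. Then $\delta$ changes in steps of one, and we stop when $\delta=1$. This splits $A$ into $A_a,A_b$ and $X\setminus\{x\}$ into $X_a,X_b$, with
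\[
|A_a|=|X_a|+1,\qquad |A_b|=|X_b|+1 .
\]
The points of $A_a$ and $X_a$ lie in the closed half-plane containing $a$, and those of $A_b$ and $X_b$ lie in the opposite closed half-plane.

A segment from $A_a$ to $X_a$ enters the triangle $abx$ through $ab$ and ends outside this triangle. It stays in the half-plane of $a$, so it cannot cross $xb$ and must cross $ax$. The induction hypothesis therefore applies to $ax$, $X_a$ and $A_a$. By symmetry it applies to $xb$, $X_b$ and $A_b$. Join the two paths at $x$. Their triangles lie in opposite closed half-planes, so all interiors are disjoint.
\end{pf}

\begin{lemma}\label{cycle}
The set $P$ has a triangulation $T$ with the following properties.
\begin{enumerate}
\item $T$ contains a cycle $C$ with vertex set $P'$.
\item Every hull point has at least two neighbours in $P'$.
\item Every point of $P'$ has a neighbour in $H$.
\end{enumerate}
\end{lemma}
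\begin{pf}
Take an optimal distribution. By Lemma~\ref{sep}, we may apply Lemma~\ref{path} to each edge $f$ of $K$, with $X=D_f$ and $A=H_f$. The resulting paths form a cycle $C$ with vertex set $P'$. Each edge of $C$ spans a triangle with its partner in $H$, and each hull point is the partner of at least one edge. The triangles obtained from $f$ lie in $G_f$, so all the triangles have pairwise disjoint interiors. No two of their sides cross, since the corresponding triangles would overlap near the crossing. The sides therefore form a plane graph with Properties 1--3, and we extend this graph to a triangulation in any way.
\end{pf}

\section{A 4-connected triangulation}\label{secfin}

The triangulation just constructed may have complex triangles. We empty them and return their points by means of Lemma~\ref{ins}.

\begin{lemma}\label{fin}
If $P$ satisfies Necessary Condition~\ref{nc2}, then $P$ has a 4-connected triangulation.
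\end{lemma}
\begin{pf}
Let $T$ and $C$ be as in Lemma~\ref{cycle}. For every $x\in P'$, the path $C-x$ contains a neighbour of each hull point. So any two hull points are joined by a path whose inner vertices lie in $P'\setminus\{x\}$. A chord, or a 2-chord through $x$, would separate two hull points, and hence $T$ has neither. Also, no $x\in P'$ has three neighbours in $H$. The three edges would cut $\conv(P)$ into three regions, and $C-x$ would lie in one of them, out of reach of one of the three hull points.

As long as there is a complex triangle, delete all vertices inside it. This ends with a triangulation $T_0\subseteq T$ of a set $Q\supseteq H$, and $T_0$ has no chord, 2-chord or complex triangle. Since there are no chords, each complex triangle has a vertex in $P'$, and this vertex survives the step that empties the triangle. So $Q$ contains an interior point. That point has degree at least three and at most two neighbours in $H$, and hence $|Q|\ge5$. By Lemma~\ref{crit}, $T_0$ is 4-connected.

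Each deleted point $p$ is joined in $T$ to a hull point $c$. The segment $pc$ crosses no edge of $T_0$, so the face of $T_0$ containing $p$ is incident to $c$. Lemma~\ref{ins}, with $W=\conv(P)$ and $X=P\setminus Q$, now gives a 4-connected triangulation of $P$.
\end{pf}

The proofs above yield the following algorithm.
\begin{description}
\item[Step 1.] Compute $H$, $K$, $D$ and, if $|P'|\ge3$, a matching of size $\nu$. If Necessary Condition~\ref{nc2} fails, report that there is no 4-connected triangulation and stop.
\item[Step 2.] Form a distribution (Lemma~\ref{exist}), and find an optimal one with the same multiplicities.
\item[Step 3.] Construct the paths (Lemma~\ref{path}) and the triangulation $T$ (Lemma~\ref{cycle}).
\item[Step 4.] Delete the vertices inside complex triangles, and reinsert them (Lemma~\ref{ins}).
\end{description}

\begin{lemma}\label{time}
The algorithm runs in $O(n^3)$ time on a real RAM.
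\end{lemma}
\begin{pf}
Step 1 takes $O(n^3)$ time using augmenting paths.

Step 2 is a minimum cost flow problem. Give each hull point $c$ the supply $m_c$, and give each edge of $K$ and each deep point the demand~1. Add an arc $c\to f$ of cost $-\log\ell_f(c)$ whenever $c$ sees $f$, and an arc $f\to p$ of cost $\log|\ell_f(p)|$ for every edge $f$ and deep point $p$. The arcs have unbounded capacity. The feasible integral flows are exactly the distributions with multiplicities $m_c$, and the cost of a flow is minus the logarithm of its value. The network is acyclic, has $n$ nodes, and has total supply $|P'|<n$. The successive shortest path algorithm \cite[Chapter 9]{AMO} therefore finds an optimal integral flow by $O(n)$ shortest path computations, each taking $O(n^2)$ time. It only adds, subtracts and compares costs, so logarithms can be avoided by multiplying and dividing instead.

In Step 3, each deep point serves once as the centre of a rotation, which costs one angular sort. To complete the triangulation, test each of the $O(n^2)$ segments against the $O(n)$ edges already present, and add it if it crosses none of them.

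In Step 4, we list the $O(n)$ 3-cycles of the plane graph $T$ by trying all triples, and test every point against each of them. Each insertion in Lemma~\ref{ins} takes $O(n)$ time to choose $p$, perform the flip and relocate the points of the two destroyed faces. Every step thus takes $O(n^3)$ time.
\end{pf}

Necessary Condition~\ref{nc1} and Lemmas~\ref{imp} and~\ref{fin} give the implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) in the first theorem below. Lemma~\ref{time} then gives the second. The equivalence of (a) and (b), together with the time bound, is the main result of \cite{DGR}.

\begin{theorem}
For a set $P$ of $n\ge3$ points in the plane with no three on a line, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ has a 4-connected triangulation.
\item[(b)] $|D|\ge|H|-\mu$.
\item[(c)] $|P'|\ge3$ and $|D|\ge|H|-\nu$.
\end{enumerate}
\end{theorem}

\begin{theorem}
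In $O(n^3)$ time one can decide whether such a set $P$ has a 4-connected triangulation, and construct one if it does.
\end{theorem}

\section{Concluding remarks}\label{secrem}

Lemmas~\ref{exist}--\ref{cycle} take the place of the good sets and shift operations in Sections 5 and 6 of \cite{DGR}. Lemmas~\ref{ins} and~\ref{fin} take the place of the consistent triples in Section 7 of that paper. A triangular hull needs no separate treatment.

The time bound does not depend on multiplying long numbers at unit cost. Suppose that the coordinates are integers and that $|\ell_f(x)|\le\Delta$ for all $f$ and all $x\in P$. The exchange in Lemma~\ref{sep} changes the flow by one unit on four arcs, and multiplies the value by at least $1+\Delta^{-2}$. Round the costs to $O(\log\Delta)$ bits, with errors below $\frac14\log(1+\Delta^{-2})$. A flow that is optimal for the rounded costs still admits no such exchange, and this is all that Lemma~\ref{sep} uses.

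Since only the absence of these exchanges matters, it is natural to ask whether a suitable distribution can be found faster than by a general flow algorithm. Our argument does not address 5-connected triangulations, whose characterization was left open in \cite{DGR}, because Lemma~\ref{ins} creates vertices of degree four.

\end{document}
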